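# The Label Complexity of Least Absolute Deviation Regression at Every Confidence Level

Claude

*Autonomous unpublished manuscript*

## Abstract

We apply the geometric idea behind the Minkowski sum sparsifiers of Basu, Brakensiek, Chen, Putterman, Reis and Zhang to active regression. Given $A\in\mathbb R^{m\times d}$ and query access to the entries of $b\in\mathbb R^m$, the goal is to minimize $\|Ax-b\|_1$ within a factor $1+\varepsilon$, with probability $1-\delta$. We prove that the number of queries required is
$$\Theta\left(\frac{d}{\varepsilon^2}+\frac{\log(1/\delta)}{\varepsilon^2}+\frac{d\log(1/\delta)}{\varepsilon}\right).$$
This closes the polynomial gap left by Chen and Dereziński (COLT 2021) and by Parulekar, Parulekar and Price (RANDOM 2021). Neither the earlier upper bound nor the earlier lower bound was tight.

Two rounds of queries attain our bound, whereas the optimal cost with one round is $\Theta(d\log(1/\delta)/\varepsilon^2)$. Both upper bounds extend to regression with an arbitrary sum of norms.

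## 1 Introduction

Active regression is the task of fitting a model to data whose features are public and whose labels are expensive. The learner sees a matrix $A\in\mathbb R^{m\times d}$, reads a few entries of a hidden vector $b$, and must compete with the best fit to all of $b$. For least squares, Chen and Price [CP19] showed that $\Theta(d/\varepsilon)$ labels are necessary and sufficient for a $(1+\varepsilon)$-approximation with constant probability.

The standard robust alternative is *least absolute deviation* (LAD) regression, which minimizes $\|Ax-b\|_1$. Its *label complexity* $N(d,\varepsilon,\delta)$ is the least number of queries with which a randomized algorithm can, for every $m$, $A$ and $b$, return a $(1+\varepsilon)$-approximate minimizer with probability at least $1-\delta$. Chen and Dereziński [CD21] and Parulekar, Parulekar and Price [PPP21] independently analyzed Lewis weight sampling for this problem. Together they showed that
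$$\Omega\left(\frac d{\varepsilon^2}+\frac{\log(1/\delta)}{\varepsilon^2}+d\log\frac1\delta\right)\le N(d,\varepsilon,\delta)\le O\left(\frac d{\varepsilon^2}\log\frac d{\varepsilon\delta}\right).$$
Musco, Musco, Woodruff and Yasuda [MMWY22] later treated all $\ell_p$ losses. To our knowledge, the bounds above remain the best published ones for $p=1$.

As [PPP21] point out, for small $\delta$ the upper bound multiplies all three of $d$, $1/\varepsilon^2$ and $\log(1/\delta)$, while the lower bound multiplies them only in pairs. A related question is whether it helps to choose later queries using earlier labels. The known algorithms for LAD regression do not do so, and [CD21] remark that adaptivity appears to be of limited use in regression.

Separately, Reis and Rothvoss [RR26] constructed linear-size $\ell_1$ sparsifiers. Basu et al. [BBC+26] extended them to sums of seminorms, using the convexity of the volume of a Minkowski difference. These sparsifiers depend on every summand, so applying them to $\|Ax-b\|_1$ requires all of $b$. In this work, we show that the underlying geometry is useful even when $b$ is hidden.

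### 1.1 Our Results

Our main result determines the label complexity in all three parameters. A *round* is a batch of queries chosen using only the answers from earlier rounds. Below, $c_0>0$ is a small universal constant.

**Theorem 1.1 (Label Complexity).** *For all $d\ge1$ and $0<\varepsilon,\delta\le c_0$,*
$$N(d,\varepsilon,\delta)=\Theta\left(\frac{d}{\varepsilon^2}+\frac{\log(1/\delta)}{\varepsilon^2}+\frac{d\log(1/\delta)}{\varepsilon}\right).$$
*The upper bound uses two rounds. The lower bound holds for any number of rounds.*

For example, take $\log(1/\delta)=d$ and $\varepsilon=d^{-1/2}$. The earlier bounds were $\Omega(d^2)$ and $O(d^3)$, and the answer is $\Theta(d^{5/2})$.

**The Value of Adaptivity.** The second round cannot be removed.

**Theorem 1.2 (One Round).** *For all $d\ge1$ and $0<\varepsilon,\delta\le c_0$, the label complexity of one-round algorithms is $\Theta(d\log(1/\delta)/\varepsilon^2)$.*

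Thus a second round saves a factor of $\Theta(\min\{d,\log(1/\delta),1/\varepsilon\})$, and further rounds save at most a constant factor.

**Regression with Sums of Norms.** We prove both upper bounds in a wider model. The algorithm knows seminorms $f_1,\dots,f_m$ on $\mathbb R^d$. The hidden losses $g_1,\dots,g_m:\mathbb R^d\to\mathbb R$ are convex and satisfy
$$|g_i(x)-g_i(y)|\le f_i(x-y)\le g_i(x)+g_i(y)\qquad\text{for all }x,y.\tag{1}$$
Querying $i$ reveals $g_i$. We write $G=\sum_i g_i$ and $\mathrm{OPT}=\min G$.

By the triangle inequality, (1) holds for $g_i(x)=\|A_ix-b_i\|_{(i)}$ and $f_i(x)=\|A_ix\|_{(i)}$, with arbitrary linear maps $A_i$ and norms $\|\cdot\|_{(i)}$. LAD regression is the case of scalar labels.

**Theorem 1.3 (Sums of Norms).** *Let $0<\varepsilon\le1$ and $0<\delta\le1/2$. In model (1), one can find $\hat x$ with $G(\hat x)\le(1+\varepsilon)\mathrm{OPT}$, with probability at least $1-\delta$, using either*

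1. *one round of $O(d\log(1/\delta)/\varepsilon^2)$ queries, or*
2. *two rounds of $O\big((d+\log(1/\delta))/\varepsilon^2+d\log(1/\delta)/\varepsilon\big)$ queries in total.*

These results concern the number of queries. Our algorithms use mixed volumes and non-convex maximization, and we do not claim that they run in polynomial time.

### 1.2 Technical Overview

**The Framework of [BBC+26].** Each $f_i$ is the support function of a symmetric convex set $C_i$. The key fact in [BBC+26] is that $t\mapsto\mathrm{Vol}(K\ominus tD)$ is convex for arbitrary convex bodies $K$ and $D$. They use it to show that a random signing is good with exponentially small probability, which suffices for existence.

We use the tangent line of the same function, whose slope is a mixed volume. That slope plays the role of a leverage score, and it yields an *unbiased* sampler whose output *always* sparsifies $\sum_i f_i$.

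**Controlling the Hidden Part.** Around a reference point, $g_i$ equals $f_i$ plus a constant plus a bounded remainder. The sampler handles $f_i$, so the remainders must concentrate uniformly over $x$. Each remainder is a difference of two convex functions with subgradients in $C_i$. We perturb their sum by a random linear function drawn from $\sum_iC_i$ and track the expected maximum. The divergence theorem bounds the second derivative of this potential by the same mixed volumes.

**Spending the Second Round.** The product $d\log(1/\delta)/\varepsilon^2$ pays for the possibility that the variance is concentrated in one of $d$ unknown places. We use a cheaper first round to find those places. A player repeatedly selects a point $x$ of nearly maximal observed variance and raises the sampling rate of each index $i$ in proportion to $f_i(x)$. Averaging these rates gives a design with small variance at every $x$.

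The search costs $d\log(1/\delta)/\varepsilon$ queries. This cost is unavoidable: when the objective is nearly flat on a simplex, an $\varepsilon$ fraction of the labels in one of $d$ groups can decide the answer.

### 1.3 Organization

Section 2 collects preliminaries. Section 3 constructs the sampler, and Section 4 proves the maximal inequality. Sections 5 and 6 prove the two parts of Theorem 1.3. Section 7 proves the lower bounds, completing Theorems 1.1 and 1.2.

### 1.4 Acknowledgments

Minkowski subtraction as a tool for sparsification is due to [RR26], and its use for general summands is due to [BBC+26]. Our sampler follows the two-barrier method of [BSS12] in its randomized forms [LeeS15, CMP16, CP19], with volumes replacing matrix potentials.

Section 4 adapts the analysis of follow-the-perturbed-leader [KV05, ALST14, SN20]. Its integration by parts resembles an estimate of Chazal, Cohen-Steiner and Mérigot [CCM10]. Linear tilts of a minimization problem also appear in the $L_p$ sparsifiers of Dai and Kosov [DK26].

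Section 6 is in the spirit of optimal design [KW60] and online variance reduction [BKL18]. The instances in Section 7 modify those of [PPP21].

## 2 Convex Geometry Preliminaries

A *convex body* is a nonempty compact convex subset of $\mathbb R^d$. It is *proper* if it has an interior point and *symmetric* if $K=-K$. Its support function is $h_K(x)=\max_{z\in K}\langle z,x\rangle$, and $K\ominus D=\{z:z+D\subseteq K\}$. Logarithms are natural.

### 2.1 Mixed Volumes as Leverage Scores

For a proper body $K$ with outer unit normal $n_K$, and any convex body $D$, define
$$\ell_K(D)=\frac1{\mathrm{Vol}(K)}\int_{\partial K}h_D(n_K)\,d\mathcal H^{d-1}=\frac{d\cdot V(K,\dots,K,D)}{\mathrm{Vol}(K)},$$
where $V$ is the mixed volume.

**Fact 2.1** ([Sch14, Section 5.1]). *The map $D\mapsto\ell_K(D)$ is nonnegative, Minkowski additive and positively homogeneous. Moreover, $\ell_K(K)=d$, $\ell_{\beta K}=\ell_K/\beta$ for $\beta>0$, and $\mathrm{Vol}(K+D)\ge(1+\ell_K(D))\mathrm{Vol}(K)$.*

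**Fact 2.2** ([Bol43, Mat78]; [BBC+26, Fact 2.5 and Lemma 2.6]). *For proper bodies $K$ and $D$, the function $t\mapsto\mathrm{Vol}(K\ominus tD)$ is convex on $[0,\infty)$. Its right derivative at $0$ is $-\ell_K(D)\mathrm{Vol}(K)$.*

We write $K\oplus tD$ for $K+tD$ when $t\ge0$, and for $K\ominus|t|D$ when $t<0$.

**Lemma 2.3.** *Let $K$ and $D$ be symmetric bodies with $K$ proper, and suppose $1+t\ell_K(D)>0$. Then $K\oplus tD$ is a proper symmetric body, and*
$$\mathrm{Vol}(K\oplus tD)\ge(1+t\ell_K(D))\,\mathrm{Vol}(K),\qquad 0\le h_{K\oplus tD}\le h_K+th_D.$$

*Proof.* For $t\ge0$, use Fact 2.1. For $t<0$, let $D_r$ be the sum of $D$ and a Euclidean ball of radius $r>0$. A convex function lies above its tangent, so Fact 2.2 gives
$$\mathrm{Vol}(K\ominus|t|D)\ge\mathrm{Vol}(K\ominus|t|D_r)\ge(1-|t|\ell_K(D_r))\mathrm{Vol}(K).$$
Now let $r\to0$. The set $K\ominus|t|D$ is compact, convex and symmetric, and it has positive volume. The bound on its support function follows from $(K\ominus|t|D)+|t|D\subseteq K$. ∎

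### 2.2 Conventions for the Losses

Taking $x=y$ in (1) shows that $g_i\ge0$. If $f_i=0$, then $g_i$ is a nonnegative constant, and we discard it. Every $g_i$ is invariant under translation by the kernel of $f=\sum_if_i$. Passing to the quotient, we may assume that $d\ge1$ and that $f$ is a norm. Since $G(x)\ge f(x)-G(0)$, the minimum of $G$ is attained.

Write $f_i=h_{C_i}$ with $C_i$ symmetric, and set
$$C=\sum_iC_i,\qquad \tau_i=\ell_C(C_i),\qquad B=\{x:f(x)\le1\}.$$
These objects do not depend on the hidden losses. They satisfy
$$\sum_i\tau_i=d\qquad\text{and}\qquad f_i\le\tau_if.\tag{2}$$
The first identity is Fact 2.1. For the second, Lemma 2.3 gives $f-sf_i\ge0$ whenever $s\ge0$ and $s\tau_i<1$. In particular, $\tau_i>0$.

### 2.3 Martingale Bounds

We write $\mathbb E_t$ for expectation conditioned on everything before step $t$.

**Fact 2.4.** *Let $L>0$, and consider finite adapted sequences.*

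1. *If $\mathbb E_te^{Z_t}\le1$ for every $t$, then $\sum_tZ_t\le L$ with probability at least $1-e^{-L}$.*
2. *If $X_t\in[0,c]$, then each of the following holds with probability at least $1-e^{-L}$:*
$$\sum_tX_t\le2\sum_t\mathbb E_tX_t+cL,\qquad\sum_t\mathbb E_tX_t\le2\sum_tX_t+2cL.$$

The first item is Markov's inequality. The second follows from the first, since $e^u\le1+2u$ and $e^{-u}\le1-u/2$ on $[0,1]$.

## 3 A Two-Sided Sampling Lemma

We now turn Lemma 2.3 into a sampler. It accepts arbitrary lower bounds $\pi_i$ on the sampling rates, which we will later choose to suit the hidden losses.

**Lemma 3.1.** *Let $0<\eta\le1$ and $\pi_1,\dots,\pi_m>0$. Without making any queries, one can draw weights $w_1,\dots,w_m$ in order so that:*

1. *Given the earlier weights, $w_i=1/p_i$ with probability $p_i$ and $w_i=0$ otherwise. Here $p_i\in[\min\{1,\pi_i\},1]$ is determined by the earlier weights.*
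2. *Every outcome satisfies $\big|\sum_i(w_i-1)f_i\big|\le2\eta f$ on $\mathbb R^d$.*
3. *The expected number of nonzero weights is at most $\sum_i\pi_i+24d/\eta^2$.*

*Proof.* We maintain two proper symmetric bodies, starting from $U_0^+=U_0^-=\eta C$. At step $i$, set
$$u_i^\pm=\ell_{U^\pm_{i-1}}(C_i),\qquad v_i=u_i^++u_i^-,\qquad p_i=\min\{1,\pi_i+4v_i/\eta\}.$$
Draw $w_i$ as in item 1, put $\xi_i=w_i-1$, and update
$$U_i^\pm=U_{i-1}^\pm\oplus(\eta\pm\xi_i)C_i.$$
Let $\Phi_i=\log\mathrm{Vol}(U_i^+)+\log\mathrm{Vol}(U_i^-)$. We claim that the new bodies are proper and that
$$\mathbb E_i[\Phi_i-\Phi_{i-1}]\ge\tfrac12\min\{1,\eta v_i\}.\tag{3}$$

If $p_i=1$, then $\xi_i=0$. By Lemma 2.3 the increase is at least $\log(1+\eta v_i)$, which gives (3).

Suppose that $p_i<1$. Then $u_i^\pm\le\eta p_i/4$ and $|\xi_i|\le1/p_i$, so $|(\eta\pm\xi_i)u_i^\pm|\le1/2$ and Lemma 2.3 applies. We have $\mathbb E_i\xi_i=0$ and $\mathbb E_i\xi_i^2=1/p_i-1$. Since $\log(1+y)\ge y-y^2$ for $|y|\le1/2$, the expected increase of $\log\mathrm{Vol}(U^\pm)$ is at least
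$$\eta u_i^\pm-(u_i^\pm)^2\left(\eta^2+\frac1{p_i}-1\right)\ge\eta u_i^\pm-\frac{(u_i^\pm)^2}{p_i}\ge\frac{\eta u_i^\pm}2.$$
Adding the two signs proves (3).

Iterating the support function bound of Lemma 2.3 gives
$$0\le h_{U_m^\pm}\le2\eta f\pm\sum_i\xi_if_i.$$
This proves item 2. It also shows that $U_m^\pm\subseteq4\eta C$, so $\Phi_m-\Phi_0\le2d\log4\le3d$. By (3), $\mathbb E\sum_i\min\{1,\eta v_i\}\le6d$. Item 3 follows because $p_i\le\pi_i+4\eta^{-2}\min\{1,\eta v_i\}$. ∎

Let $\mathrm{Sample}(\pi,\eta)$ repeat this procedure until it obtains at most $2\sum_i\pi_i+48d/\eta^2$ nonzero weights. Repetition costs no queries. By Markov's inequality, it conditions on an event of probability at least $1/2$, so it at most doubles any failure probability.

## 4 A Maximal Inequality

In this section we bound the maximum over $B$ of a sum of functions. The cost of each summand is measured by a mixed volume.

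### 4.1 The Cost of a Function

**Definition 4.1.** For a continuous function $H:B\to\mathbb R$, let $\kappa(H)$ be the infimum of $\ell_C(D)$ over convex bodies $D$ that admit a Borel map $W:B\to D$ with
$$(H(x)-H(y))^2\le\langle W(x)-W(y),x-y\rangle\qquad\text{for all }x,y\in B.\tag{4}$$

**Claim 4.2.** *The cost $\kappa$ has the following properties.*

1. *If $|H'(x)-H'(y)|\le c|H(x)-H(y)|$ for all $x,y\in B$, then $\kappa(H')\le c^2\kappa(H)$.*
2. *$\kappa$ is convex. In particular, $\kappa(H+H')\le2\kappa(H)+2\kappa(H')$.*

*Proof.* For item 1, multiply $W$ and $D$ by $c^2$. For item 2, take convex combinations of the maps and of the bodies, and use the convexity of the square together with Fact 2.1. ∎

We now separate the known and hidden parts of each loss. Define
$$\rho_i(x)=\tfrac12\big(f_i(x)+g_i(0)-g_i(x)\big),\qquad\gamma_i=\min\{g_i(0),\tau_i\},$$
so that
$$g_i=g_i(0)+f_i-2\rho_i.\tag{5}$$

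**Lemma 4.3.** *On $B$ we have $0\le\rho_i\le\min\{\gamma_i,f_i\}$. Moreover, $\kappa(\rho_i)\le\gamma_i\tau_i$.*

*Proof.* By (1),
$$|f_i(x)-g_i(0)|\le g_i(x)\le f_i(x)+g_i(0).$$
Hence $0\le\rho_i\le\min\{g_i(0),f_i\}$. Also $f_i\le\tau_i$ on $B$ by (2).

Let $a(x)$ and $a'(x)$ be the subgradients of least Euclidean norm of $f_i$ and $g_i$ at $x$. These are Borel maps. They take values in $C_i$, because both functions are $1$-Lipschitz with respect to $f_i$. Put
$$W(x)=\rho_i(x)a(x)+(\gamma_i-\rho_i(x))a'(x)\in\gamma_iC_i.$$
Fix $x,y\in B$, and write $\Delta\varphi=\varphi(x)-\varphi(y)$. Both coefficients in $W$ are nonnegative, so the subgradient inequalities give
$$\langle W(x),x-y\rangle\ge\rho_i(x)\Delta f_i+(\gamma_i-\rho_i(x))\Delta g_i,$$
$$\langle W(y),x-y\rangle\le\rho_i(y)\Delta f_i+(\gamma_i-\rho_i(y))\Delta g_i.$$
Subtracting,
$$\langle W(x)-W(y),x-y\rangle\ge\Delta\rho_i\,(\Delta f_i-\Delta g_i)=2(\Delta\rho_i)^2.$$
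Thus (4) holds with $D=\gamma_iC_i$. ∎

### 4.2 Perturbed Leaders

Let $\beta>0$, let $\varphi$ be continuous on $B$, and draw $z$ uniformly from $\beta C$. Every maximizer of $\varphi(x)+\langle z,x\rangle$ over $B$ is a subgradient of the maximum value, viewed as a convex function of $z$. The maximizer is therefore almost surely unique. We call its law the *leader of $\varphi$ at scale $\beta$*. We write $\mu(H)$ for $\int H\,d\mu$.

**Lemma 4.4.** *Let $H_1,\dots,H_T$ be continuous on $B$, and let $\mu_t$ be the leader of $H_1+\dots+H_{t-1}$ at scale $\beta$. Then*
$$\max_B\sum_tH_t\le\beta+\sum_t\mu_t(H_t)+\frac1{2\beta}\sum_t\kappa(H_t).$$

*Proof.* Define
$$\Psi(\varphi)=\mathbb E_z\max_{x\in B}\big(\varphi(x)+\langle z,x\rangle\big).$$
Then $\Psi(0)\le\beta$, and $\Psi(\varphi)\ge\max_B\varphi$ because $\mathbb Ez=0$. By telescoping, it suffices to show that
$$\Psi(\varphi+H)\le\Psi(\varphi)+\mu(H)+\frac{\kappa(H)}{2\beta},\tag{6}$$
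where $\mu$ is the leader of $\varphi$.

Take $D$ and $W$ satisfying (4), and let $c=\ell_{\beta C}(D)=\ell_C(D)/\beta$. For $\theta\ge1$, set
$$\psi_\theta(z,s)=\frac1\theta\log\int_Be^{\theta(\varphi(x)+sH(x)+\langle z,x\rangle)}\,dx.$$
Let $P_{z,s}$ be the probability measure on $B$ whose density is proportional to the integrand. The vector field $\overline W_s(z)=P_{z,s}(W)$ is smooth in $z$ and takes values in $D$.

Let $x,y$ be independent samples from $P_{z,s}$. Differentiating under the integral and using (4),
$$\operatorname{div}\overline W_s(z)=\frac\theta2\,\mathbb E\langle W(x)-W(y),x-y\rangle\ge\frac\theta2\,\mathbb E(H(x)-H(y))^2=\partial_s^2\psi_\theta(z,s).$$
The divergence theorem now gives
$$\mathbb E_z\,\partial_s^2\psi_\theta(z,s)\le\frac1{\mathrm{Vol}(\beta C)}\int_{\partial(\beta C)}\langle\overline W_s,n_{\beta C}\rangle\,d\mathcal H^{d-1}\le c.$$
So $\mathbb E_z\psi_\theta(z,s)-cs^2/2$ is concave in $s$. Letting $\theta\to\infty$, bounded convergence shows that $\Psi(\varphi+sH)-cs^2/2$ is concave as well.

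Let $k$ be a supergradient of this function at $s=0$. For every real $s$,
$$s\,\mu(H)\le\Psi(\varphi+sH)-\Psi(\varphi)\le ks+cs^2/2.$$
The left inequality comes from evaluating at the maximizer for $s=0$. Letting $s\to0$ from both sides gives $k=\mu(H)$. Taking $s=1$ and the infimum over $D$ proves (6). ∎

Lemma 4.4 is deterministic, so it applies to every outcome of a random sequence $H_1,\dots,H_T$.

## 5 Building the One-Round Algorithm

For parameters $0<\eta\le1$ and $L\ge1$, define
$$S=\left\lceil\frac1{\eta^2}+\frac L\eta\right\rceil,\qquad\sigma=\frac{\eta^2}L.$$

### 5.1 From Variance to Accuracy

**Definition 5.1.** A pair $(x_0,R)$ with $R>0$ is an *anchor* if
$$\sum_i\min\{g_i(x_0),\tau_iR\}\le R/4.$$

To *normalize* at $(x_0,R)$ is to replace each $g_i(x)$ by $g_i(x_0+Rx)/R$. This preserves (1) with the same seminorms. After normalizing at an anchor we have $\sum_i\gamma_i\le1/4$. Hence (5) and Lemma 4.3 give
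$$G(x)-G(0)=1-2\sum_i\rho_i(x)\ge\tfrac12\qquad\text{whenever }f(x)=1.\tag{7}$$

The next proposition is used by both algorithms.

**Proposition 5.2.** *Let $(x_0,R)$ be an anchor, and let $a\ge0$ satisfy $4(8+a)\eta<1$. Suppose that $\pi_i\ge S\tau_i$ for all $i$ and that, after normalizing,*
$$\sum_i\frac{\rho_i(x)^2}{\pi_i}\le a\sigma\qquad\text{for all }x\in B.\tag{8}$$
*Draw $w$ by $\mathrm{Sample}(\pi,\eta)$. With probability at least $1-6e^{-L}$, every minimizer $\hat x$ of $G_w=\sum_iw_ig_i$ satisfies*
$$G(\hat x)\le\mathrm{OPT}+4(8+a)\eta R.$$

*Proof.* Normalize at the anchor. It suffices to prove a failure probability of $3e^{-L}$ for a single run of Lemma 3.1.

Let $\xi_i=w_i-1$. If $\pi_i\ge1$ then $\xi_i=0$, so we sum only over indices with $\pi_i<1$. For these indices,
$$\tau_i\le\frac{\pi_i}S\le\frac1S,\qquad|\xi_i|\le\frac1{\pi_i},\qquad\mathbb E_i\xi_i=0,\qquad\mathbb E_i\xi_i^2\le\frac1{\pi_i},\qquad\mathbb E_i|\xi_i|\le2.$$
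Put $\lambda=L/\eta$, so that $\lambda\le S$. Fix a sign, and apply Lemma 4.4 at scale $\eta$ to
$$H_i=\pm\xi_i\rho_i-\lambda\rho_i^2/\pi_i.$$

*The leaders.* The number $y_i=\mu_i(\rho_i)\in[0,\tau_i]$ is determined before step $i$. By Jensen's inequality,
$$\mu_i(H_i)\le\pm\xi_iy_i-\lambda y_i^2/\pi_i.$$
We have $|\lambda\xi_iy_i|\le\lambda/S\le1$, and $e^u\le1+u+u^2$ for $|u|\le1$. Hence $\mathbb E_ie^{\lambda\mu_i(H_i)}\le1$. By Fact 2.4, $\sum_i\mu_i(H_i)\le L/\lambda=\eta$ except with probability $e^{-L}$.

*The costs.* As a function of $\rho_i\in[0,\tau_i]$, the quantity $H_i$ has Lipschitz constant at most $|\xi_i|+2$. Claim 4.2 and Lemma 4.3 give
$$\kappa(H_i)\le(2\xi_i^2+8)\gamma_i\tau_i\le(2|\xi_i|+8)\gamma_i/S.$$
The variables $|\xi_i|\gamma_i$ lie in $[0,1/S]$, and their conditional means sum to at most $1/2$. By Fact 2.4 and $L\le S$, their sum is at most $2$ except with probability $e^{-L}$. On that event, $\sum_i\kappa(H_i)\le10/S\le10\eta^2$.

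*The conclusion.* Outside an event of probability $3e^{-L}$, Lemma 4.4 gives $\max_B\sum_iH_i\le\eta+\eta+5\eta=7\eta$ for both signs. Since $\lambda\sigma=\eta$, assumption (8) then yields
$$\Big|\sum_i\xi_i\rho_i\Big|\le(7+a)\eta\qquad\text{on }B.$$
Combining this with (5) and item 2 of Lemma 3.1, we obtain for all $x\in B$
$$\big|(G_w(x)-G_w(0))-(G(x)-G(0))\big|\le2(8+a)\eta<\tfrac12.$$
By (7), both $G$ and $G_w$ are strictly larger on $\partial B$ than at $0$. Both are convex, so all their minimizers lie in $B$. Applying the last inequality at $\hat x$ and at a minimizer of $G$ bounds the excess loss by $4(8+a)\eta$. Undoing the normalization multiplies this by $R$. ∎

### 5.2 The Proof of Theorem 1.3(1)

Take $\eta=\varepsilon/144$, any $L\ge1$, and $\pi_i=(S+1/\sigma)\tau_i$. Draw $w$ by $\mathrm{Sample}(\pi,\eta)$, query its support, and return a minimizer of $G_w$. By (2), this uses $O(dL/\varepsilon^2)$ queries.

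Let $x^*$ minimize $G$. If $\mathrm{OPT}=0$, then (1) forces $g_i(x)=f_i(x-x^*)$. In that case $G_w(x)\ge(1-2\eta)f(x-x^*)$ and $G_w(x^*)=0$, so the algorithm returns $x^*$.

Otherwise $(x^*,4\,\mathrm{OPT})$ is an anchor, which we use only in the analysis. After normalizing,
$$\sum_i\frac{\rho_i^2}{\pi_i}\le\sum_i\frac{\gamma_i\tau_i}{\pi_i}\le\sigma\qquad\text{on }B.$$
Proposition 5.2 with $a=1$ bounds the excess loss by $144\eta\,\mathrm{OPT}=\varepsilon\,\mathrm{OPT}$, except with probability $6e^{-L}$. Choose $L=\log(6/\delta)$. ∎

## 6 Building the Two-Round Algorithm

We now obtain (8) with $\sum_i\pi_i\le Sd+1/\sigma$, in place of the $Sd+d/\sigma$ used above. Set $\eta=\varepsilon/25000$ and $L=\log(16/\delta)$.

The first round queries three independent samples:

- **(a)** the sample of Section 5.2, with accuracy $1$ and the present value of $L$;
- **(b)** $n=\lceil32dL\rceil$ independent indices, each equal to $i$ with probability $\tau_i/d$;
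- **(c)** $T=Sd$ further independent indices with the same law.

None of these depends on any label. Sample (a) produces a point $x_0$ with $G(x_0)\le2\,\mathrm{OPT}$, except with probability $6e^{-L}$. We condition on $x_0$.

### 6.1 Finding an Anchor

Let $k_1,\dots,k_n$ be sample (b). For $r>0$, define
$$\alpha(r)=\sum_i\min\left\{\frac{g_i(x_0)}r,\tau_i\right\},\qquad\hat\alpha(r)=\frac dn\sum_{t=1}^n\min\left\{\frac{g_{k_t}(x_0)}{r\tau_{k_t}},1\right\}.$$
Both functions are continuous, nonincreasing, and tend to $0$ as $r\to\infty$. Also $\mathbb E\hat\alpha(r)=\alpha(r)$. The algorithm computes
$$R=\inf\{r>0:\hat\alpha(r)\le1/16\}.$$

**Lemma 6.1.** *With probability at least $1-2e^{-L}$, we have $R\le64G(x_0)$, and $(x_0,r)$ is an anchor for every positive $r\ge R$.*

*Proof.* If $G(x_0)=0$, then $\alpha=\hat\alpha=0$ and there is nothing to prove. Otherwise, Fact 2.4 shows that for each fixed $r$, each of the inequalities
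$$\hat\alpha(r)\le2\alpha(r)+\tfrac1{32},\qquad\alpha(r)\le2\hat\alpha(r)+\tfrac1{16}$$
fails with probability at most $e^{-L}$.

Use the first at $r_+=64G(x_0)$, where $\alpha(r_+)\le1/64$. It gives $\hat\alpha(r_+)\le1/16$, so $R\le r_+$.

The pair $(x_0,r)$ is an anchor exactly when $\alpha(r)\le1/4$. If this holds for all $r$, we are done. Otherwise choose $r_-$ with $\alpha(r_-)=1/4$. The second inequality gives $\hat\alpha(r_-)\ge3/32>1/16$, so $R\ge r_-$. Monotonicity of $\alpha$ completes the proof. ∎

If $R=0$, the algorithm returns $x_0$. On the event of Lemma 6.1, inequality (7) then applies at every radius and shows that $x_0$ is optimal. If $R>0$, the algorithm normalizes at $(x_0,R)$ and continues.

### 6.2 Learning the Sampling Rates

Let $i_1,\dots,i_T$ be sample (c). For $t=1,\dots,T$, let $\nu_t$ be the leader of $H_1+\dots+H_{t-1}$ at scale $\sigma$, and define
$$\pi_{t,i}=S\tau_i+\frac{\nu_t(f_i)}\sigma,\qquad H_{t,i}=\frac{\rho_i^2}{\pi_{t,i}\,S\tau_i},\qquad H_t=H_{t,i_t}.$$
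Finally, set $\pi_i=\frac1T\sum_t\pi_{t,i}$.

Computing these rates requires only the losses $g_{i_t}$, which have been queried. We have $\pi_i\ge S\tau_i$. Since $\nu_t$ is supported on $B$, we also have
$$\sum_i\pi_i\le Sd+1/\sigma.\tag{9}$$

**Lemma 6.2.** *If $(x_0,R)$ is an anchor, then (8) holds with $a=39$, with probability at least $1-2e^{-L}$ over sample (c).*

*Proof.* The index $i_t$ equals $i$ with probability $S\tau_i/T$. Hence
$$\overline H_t:=\mathbb E_tH_t=\frac1T\sum_i\frac{\rho_i^2}{\pi_{t,i}}.$$
By convexity of $u\mapsto1/u$, we have $\sum_i\rho_i^2/\pi_i\le\sum_t\overline H_t$. It therefore suffices to bound this last sum on $B$.

Put $q_i=\gamma_i/(S\tau_i)\in[0,1/S]$. Then $\mathbb E_tq_{i_t}\le1/(4T)$. By Fact 2.4, except with probability $e^{-L}$,
$$J:=\sum_tq_{i_t}\le\frac12+\frac LS\le\frac32.\tag{10}$$

We need three estimates. First, $\rho_i\le\tau_i$ and $S\ge L/\eta$ give
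$$0\le H_{t,i}\le1/S^2\le\sigma/L.\tag{11}$$
Second, $\rho_i^2\le\gamma_if_i$ and $\pi_{t,i}\ge\nu_t(f_i)/\sigma$ give
$$\nu_t(H_{t,i})\le\sigma q_i.\tag{12}$$
Third, $H_{t,i}$ is a function of $\rho_i\in[0,\tau_i]$ with Lipschitz constant at most $2/(S^2\tau_i)$. Also $S^3\ge\eta^{-2}(L/\eta)^2=\sigma^{-2}$. So Claim 4.2 and Lemma 4.3 give
$$\kappa(H_{t,i})\le\frac{4\gamma_i\tau_i}{S^4\tau_i^2}=\frac{4q_i}{S^3}\le4\sigma^2q_i.\tag{13}$$

*The observed variance.* Apply Lemma 4.4 at scale $\sigma$ to $H_1,\dots,H_T$. By (10), (12) and (13),
$$\max_B\sum_tH_t\le\sigma+\sigma J+2\sigma J\le\tfrac{11}2\sigma.\tag{14}$$

*The true variance.* Apply Lemma 4.4 at scale $\sigma$ to $H_t'=\overline H_t-2H_t$, and call the resulting leaders $\mu_t$. These are used only in the analysis, and $\mu_t$ is determined before step $t$.

By (11), $X_t=\mu_t(H_t)$ lies in $[0,\sigma/L]$, and $\mathbb E_tX_t=\mu_t(\overline H_t)$. Fact 2.4 shows that, except with probability $e^{-L}$,
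$$\sum_t\mu_t(H_t')=\sum_t\mathbb E_tX_t-2\sum_tX_t\le2\sigma.$$
By (13) and the convexity of $\kappa$, we have $\kappa(\overline H_t)\le4\sigma^2\,\mathbb E_tq_{i_t}\le\sigma^2/T$. Consequently,
$$\sum_t\kappa(H_t')\le\sum_t\big(2\kappa(\overline H_t)+8\kappa(H_t)\big)\le2\sigma^2+32\sigma^2J\le50\sigma^2.$$
Lemma 4.4 now gives $\max_B\sum_tH_t'\le\sigma+2\sigma+25\sigma=28\sigma$. Adding twice (14) yields $\max_B\sum_t\overline H_t\le39\sigma$. ∎

### 6.3 The Proof of Theorem 1.3(2)

In the second round, draw $w$ by $\mathrm{Sample}(\pi,\eta)$ with fresh randomness. Query its support and return a minimizer of $G_w$, in the original coordinates.

Suppose that $G(x_0)\le2\,\mathrm{OPT}$ and that the events of Lemmas 6.1 and 6.2 hold. Then $R\le128\,\mathrm{OPT}$. Proposition 5.2 with $a=39$ bounds the excess loss by
$$188\eta R\le24064\,\eta\,\mathrm{OPT}\le\varepsilon\,\mathrm{OPT}.$$
The total failure probability is at most $(6+2+2+6)e^{-L}=\delta$.

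The first round uses $O(dL)+Sd$ queries. By (9), the second uses at most $2Sd+2/\sigma+48d/\eta^2$. The total is
$$O\left(\frac d{\varepsilon^2}+\frac{dL}\varepsilon+\frac L{\varepsilon^2}\right).\qquad∎$$

## 7 Lower Bounds

We return to LAD regression. The first two terms of Theorem 1.1 are already known to be necessary.

**Fact 7.1** ([CD21]; see also [PPP21]). *For sufficiently small $\varepsilon$ and $\delta$, we have $N(d,\varepsilon,\delta)=\Omega\big((d+\log(1/\delta))/\varepsilon^2\big)$.*

In both arguments below, $A$ contains $M$ copies of each coordinate vector $e_j$, and we call these copies *group $j$*. We choose the labels at random. By averaging, it suffices to consider a deterministic algorithm that makes at most $N$ queries and fails with probability at most $\delta$ over the labels.

### 7.1 Any Number of Rounds

**Proposition 7.2.** *If $d\ge2$ and $\varepsilon\le1/8$, then*
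$$N(d,\varepsilon,\delta)\ge\frac{d}{16\varepsilon}\log\frac1{2\delta}.$$

*Proof.* Take $M\ge\max\{2N,1/\varepsilon\}$ and put $q=\lceil\varepsilon M\rceil/M\in[\varepsilon,2\varepsilon]$. Add one more row, $M\cdot(1,\dots,1)$, with label $M$.

Choose a group $j$ uniformly at random. Give label $1$ to a uniformly random set of $qM$ rows in that group, and label $0$ to all other rows in the groups.

We have $G(e_j)=(1-q)M$, so a successful output satisfies $G(x)\le(1+\varepsilon)(1-q)M<M$. On the other hand, $|u-1|-|u|\ge1-2\max\{u,0\}$ for every real $u$, so
$$\frac{G(x)}M\ge q-2q\max\{x_j,0\}+\|x\|_1+\Big|\sum_kx_k-1\Big|.$$
If $x_j\le1/2$, the right side is at least $1$. If $x_j>1/2$ and $x_k>1/2$ for some $k\ne j$, it is at least $q+(1-2q)x_j+x_k>1$. Thus success requires that $j$ be the only coordinate exceeding $1/2$.

Consider the run in which every query to a group is answered $0$, and let $n_k$ be the number of rows it queries in group $k$. Its output fails for every $j$ in some set $I$ of $d-1$ groups. Given $j$, the algorithm follows this run with probability
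$$\prod_{t=0}^{n_j-1}\left(1-\frac{qM}{M-t}\right)\ge(1-2q)^{n_j}\ge e^{-4qn_j}.$$
By Jensen's inequality,
$$\delta\ge\frac1d\sum_{j\in I}e^{-4qn_j}\ge\frac{d-1}d\,e^{-4qN/(d-1)}\ge\frac12e^{-16\varepsilon N/d}.\qquad∎$$

For $d=1$, the third term of Theorem 1.1 is dominated by the second. Fact 7.1, Proposition 7.2 and Theorem 1.3(2) therefore prove Theorem 1.1.

### 7.2 One Round

**Proposition 7.3.** *If $\varepsilon\le1/4$, then every one-round algorithm needs at least $\dfrac d{16\varepsilon^2}\log\dfrac1{8\delta}$ queries.*

*Proof.* Choose a group $j$ and a sign $s\in\{-1,1\}$ uniformly at random. Give the rows of group $j$ independent Bernoulli labels with mean $1/2+s\varepsilon$, and give all other rows label $0$. Let $q$ be the fraction of ones in group $j$. For $M$ large enough, $s(q-1/2)\ge\varepsilon/2$ except with probability $\delta$.

On this event, $\mathrm{OPT}\le(1-\varepsilon)M/2$, while every $x$ with $s(x_j-1/2)\le0$ has $G(x)\ge M/2$. Hence a successful output reveals $s$ through the sign of $x_j-1/2$. This gives a test for $s$ with error probability at most $2\delta$.

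The algorithm queries a fixed number $n_k$ of rows in each group $k$. The relative entropy between the two Bernoulli laws is
$$2\varepsilon\log\frac{1+2\varepsilon}{1-2\varepsilon}\le16\varepsilon^2.$$
The Bretagnolle–Huber inequality states that $P(E)+Q(E^c)\ge\frac12e^{-\mathrm{KL}(P\|Q)}$ for every event $E$ [LS20, Theorem 14.2]. Given $j$, the test therefore errs with probability at least $\frac14e^{-16\varepsilon^2n_j}$. Averaging over $j$ and applying Jensen's inequality gives
$$2\delta\ge\tfrac14e^{-16\varepsilon^2N/d}.\qquad∎$$

Together with Theorem 1.3(1), this proves Theorem 1.2.
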